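# Exact onset of the magnetization plateau in the Coulomb model of the spin ice Ho₂Ti₂O₇

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature magnetization isotherms of spin ice are determined at the knee where they reach the ice-rule plateau. Every generic field direction is treated, and the unscreened Coulomb interaction between monopoles is retained. The moment is proved to obey a cubic equation of state, whose amplitudes and logarithmic factors are found exactly. For $B\parallel[001]$ the relative deficit at the Kasteleyn field is asymptotic to $(4\Delta/3\pi T)^{2/3}e^{-2\Delta/3T}$, where $\Delta$ is the monopole energy. The proof requires a Coulomb energy $u<2\Delta/3$ between adjacent monopoles, a condition met by Ho₂Ti₂O₇. For the free energy this threshold is sharp.

---

A geometrically frustrated magnet has many states of nearly equal energy, so a weak field acts against entropy rather than against exchange. The pyrochlore Ho₂Ti₂O₇ is a standard example [1]. Its moments lie along local $\langle111\rangle$ axes, and at low temperature two point into each tetrahedron and two point out. Tetrahedra that break this ice rule behave as magnetic monopoles with a Coulomb interaction [2].

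Cornelius and Gardner [3] measured single-crystal isotherms of this compound, including a two-step curve for $B\parallel[111]$. They found qualitative agreement with simulations of the nearest-neighbor model [4] and raised the question of what the dipolar interaction changes. Later measurements recovered the anisotropic saturation moment that they had not seen [5], and showed that the second step becomes first order [6]. If monopoles are forbidden, the polarized ice state is reached at a Kasteleyn transition, which has been described as the condensation of a two-dimensional Bose gas [7,8] and located for a general field direction [9]. Monopoles round this transition. The closest earlier work is that of Powell [10], who treated the rounding for the nearest-neighbor model in a $[100]$ field. He obtained mean-field scaling functions, given by the root of a cubic, and logarithmic corrections from the renormalization group. Pal and Powell [11] expect the Coulomb interaction to leave this scaling unchanged. None of these treatments of the rounding is a proof.

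To put the isotherms on a quantitative footing, we have bounded the free energy from above and below, with the Coulomb interaction included. The bounds meet as $T\to0$. They fix the equation of state and all its constants for every generic field direction, and they show how strong the Coulomb interaction may be before the free energy changes form.

The tetrahedra are the sites $x$ of a diamond lattice with unit bond length, and the unit spins $\mathbf S_e$ lie along its bonds. Let $q_x$ be half the number of spins pointing into $x$ minus half the number pointing out. We set $k_B=1$ and use the dumbbell Hamiltonian [2]

$$H=\Delta\sum_xq_x^2+\frac u2\sum_{x\ne y}q_xq_yG(x-y)-\mu\mathbf B\cdot\sum_e\mathbf S_e .\tag{1}$$

Boundary conditions are periodic, $G$ is the zero-mean Ewald form of $1/|x|$, and $\mathbf B$ is the internal field. The case $u=0$ is the nearest-neighbor model. In terms of the exchange and dipolar constants, $u=\frac83\sqrt{2/3}\,D$ and $\Delta=\frac23J+\frac83D+u$. For Ho₂Ti₂O₇, $J\simeq-1.56$ K and $D\simeq1.41$ K [12], so that $\Delta\simeq5.8$ K and $u/\Delta\simeq0.53$.

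The sample has $4L$ layers normal to $[001]$, each an $L\times L$ square lattice, and $N=4L^3$ sites. We take $L\to\infty$ first, through factorials so that it can be cut into blocks without remainder. All statements apply to both upper and lower limits.

A direction is called generic if one component of $\mathbf B$ is strictly largest in magnitude. By symmetry we take $B_3>|B_1|,|B_2|$. The plateau state then has every spin pointing upward. We give it Boltzmann weight one and write $f=N^{-1}\ln Z$. Put $\mathbf b=2\mu\mathbf B/\sqrt3T$, $c_0=b_1+b_2$, $c_1=b_1-b_2$, and

$$\sigma_j=\frac1{2\cosh c_j},\qquad \delta=-b_3-\tfrac12\ln(\sigma_0\sigma_1).\tag{2}$$

The Kasteleyn surface of Ref. [9] is $\delta=0$. With $\Lambda=\Delta/T$ and $z=e^{-\Lambda}$, define

$$\omega=(\sigma_1/\sigma_0)^{1/4},\qquad \zeta=\tfrac12(\omega+\omega^{-1})z,\qquad g=\frac{3\pi\sigma_0\sigma_1}{2\Lambda},\tag{3}$$

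and let $P=\max_{r>0}(\delta r+2\zeta\sqrt r-gr^2)$. The maximum is at $r=\rho$, where

$$\rho=\rho_0\psi^2,\qquad \psi^3-\theta\psi=1\quad(\psi>0),\qquad \rho_0=\Big(\frac\zeta{2g}\Big)^{2/3},\qquad\theta=\frac{\delta}{2g\rho_0}.\tag{4}$$

Our main result is the following. *Let $0\le u<2\Delta/3$, and let $T\to0$ with $\theta$, $b_1$ and $b_2$ bounded. Then $f$, the moment per spin $\mathbf M$, and the monopole density $n_m=N^{-1}\sum_x\langle q_x^2\rangle$ satisfy, uniformly,*

$$f=P\,[1+o(1)],\qquad \mathbf M=\frac\mu{\sqrt3}\Big[(0,0,1)+\rho\,\big(\nabla_{\mathbf b}\delta+o(1)\big)\Big],\qquad n_m=2\zeta\sqrt\rho\,[1+o(1)].\tag{5}$$

The proof gives a lower bound on $f$, then an upper bound, and finally differentiates. We write $a=\sqrt\rho$, and $C$ denotes constants independent of $T$ and $L$. Equation (4) implies

$$\delta+\zeta/a=2g\rho,\qquad P=\zeta a+g\rho^2,\qquad \rho\asymp(z\Lambda)^{2/3}.\tag{6}$$

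Hence $\delta$ and $z/a$ are $O(\rho/\Lambda)$, and $P\asymp\rho^2/\Lambda\asymp z^{4/3}\Lambda^{1/3}$.

Reversed spins form upward strings [7]. A bond leaving an even layer moves by $\pm\frac12$ along one axis of the square lattice, and a bond leaving an odd layer moves by $\pm\frac12$ along the other. Reversing a bond that leaves a layer of parity $j$ costs a factor $e^{-b_3\mp c_j}$. The numbers $p_e=\sigma_je^{\mp c_j}$ are the step probabilities of a random walker. The charge $q_x$ equals the number of reversed bonds just above $x$ minus the number just below. For $u=0$ a state therefore has weight

$$\prod_{e\ \rm reversed}e^\delta p_e\ \prod_xz^{q_x^2}\omega_x^{q_x},\tag{7}$$

where $\omega_x=\omega$ in even layers and $\omega_x=1/\omega$ in odd layers. Inversion of the set of reversed bonds through a bond midpoint preserves this weight and changes the sign of every charge.

The separation of two independent walkers is an aperiodic walk on $\mathbb Z^2$ with variances $\sigma_0^2$ and $\sigma_1^2$ per layer. By the local central limit theorem, two walkers that start together have on average

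$$[1+o(1)]\frac{\ln m}{2\pi\sigma_0\sigma_1}=\frac{1+o(1)}{2g}\tag{8}$$

common sites in the next $m$ layers, provided $\ln m=[\frac23+o(1)]\Lambda$. This is the origin of $g$. It is the lattice counterpart of the logarithmic coupling of the dilute planar Bose gas [13].

The lower bound rests on a Lee–Yang property, known for Ising antiferromagnets on line graphs [14]. A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We use three standard facts [15].

1. Products, real specializations and the operators $t\partial_y+\partial_{y'}$ with $t>0$ send stable polynomials to stable polynomials or to zero.
2. Replacing a variable by several, in a symmetric and multiaffine way (polarization), preserves stability.
3. If $F_{00}+F_{10}y+F_{01}y'+F_{11}yy'$ is stable, then $F_{00}F_{11}\le F_{10}F_{01}$.

Associate with each tetrahedron the polynomial

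$$F_x=\sum_{I\subset\{1,2,3,4\}}z^{(|I|-2)^2}\lambda_x^{4-|I|}\prod_{i\in I}y_i ,$$

where $I$ lists the spins pointing out. For $y_i=s$ and $\lambda_x=1$ it equals $s^2(z^4v^2+4zv+6-2z^4)$, with $v=s+1/s$. This quadratic has discriminant $8z^2(1-z^2)^2(2+z^2)\ge0$. It is nonnegative at $v=-2$ and has its minimum at $-2/z^3\le-2$. Both roots are therefore at most $-2$, and all four zeros in $s$ are negative. Thus $F_x$ is the polarization of a product $z^4\prod_i(s+r_i\lambda_x)$ with $r_i>0$, and is stable.

Two tetrahedra are joined across a bond by applying $t\partial_y+\partial_{y'}$ and setting $y=y'=0$. Here $y$ belongs to the upper tetrahedron and $t$ is the weight of the reversed bond. The $u=0$ partition function of any set of tetrahedra is consequently stable in the $\lambda_x$ and in the variables of its unjoined bonds.

For the whole lattice this polynomial, $Z(\lambda)$, counts each state with a factor $\prod_x\lambda_x^{2+q_x}$. Stability gives $\operatorname{Im}\partial_{\lambda_x}\ln Z\le0$ in the upper half-plane. Let $\lambda_y=1+i\epsilon$ and let all other variables tend to one. The term of first order in $\epsilon$ shows that, for $u=0$ and at every temperature and field,

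$$\langle q_xq_y\rangle\le\langle q_x\rangle\langle q_y\rangle\qquad(x\ne y).\tag{9}$$

Equation (9) controls the Coulomb energy averaged at $u=0$. Since $G\ge-C/L$ and $\sum_xq_x=0$, the connected correlations contribute at most $(Cu/L)\sum_x\operatorname{Var}q_x=o(N)$. The mean charges are $\pm\bar q$ on the two sublattices. They contribute the zincblende Madelung energy $-0.819\,u\bar q^2N+o(N)$, which is not positive. Jensen's inequality then gives

$$f(u)\ge f(0)-o_L(1)\tag{10}$$

at fixed $\Delta$, again for all $T$ and $\mathbf B$. It suffices to prove the lower bound for $u=0$.

For this we use the capacity inequality of Anari and Oveis Gharan and of Straszak and Vishnoi [16], applied to thick slabs. Let $F$ be as in fact 3, with positive coefficients. Then $F\le(F_{00}+F_{10}y)(F_{00}+F_{01}y')/F_{00}$. Minimizing each factor and using the weighted arithmetic–geometric mean inequality gives, for $0<\alpha<1$,

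$$tF_{10}+F_{01}\ge\alpha^\alpha(1-\alpha)^{1-\alpha}\,t^\alpha\inf_{y,y'>0}\frac{F}{y^\alpha y'^{\,1-\alpha}} .\tag{11}$$

Cut the lattice into slabs of $\tau$ layers, each beginning with an even layer, where $\tau$ is the even integer nearest $1/\rho\Lambda$. Set $\lambda_x=\omega_x$. Rejoin the cut bonds one at a time, using Eq. (11) with $t=e^\delta p_e$ and $\alpha=\rho p_e$. This can be iterated because joining preserves stability.

Let $Z_\tau$ be the partition function of one slab in which a reversed cut bond has weight $ap_ee^{s_e}$ at the bottom and $ap_ee^{s'_e}$ at the top. These weights parametrize $y$ and $1/y'$. Using $(1-\alpha)\ln(1-\alpha)\ge-\alpha$, we obtain

$$\tau f\ge\inf\Psi-\rho+\delta\rho,\qquad \Psi=L^{-2}\Big[\ln Z_\tau-\rho\sum_ep_e(s_e+s'_e)\Big].\tag{12}$$

The function $\Psi$ is convex, and is invariant under horizontal translations and inversion. We may therefore restrict the infimum to $s_e=s'_e=s_\pm$, with one value for each of the two bond directions in a cut. Put $E=p_+e^{s_+}+p_-e^{s_-}$, and suppose for now that $|s|\le1$.

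A string $\Gamma$ in the slab is an upward path containing at least one bond. Its weight $w_\Gamma$ is the product of its bond weights, times $z\omega_x$ if it starts at a site $x$ and $z/\omega_x$ if it ends at one. Families of strings without common sites give distinct states. Select each string independently with probability $w_\Gamma/(1+w_\Gamma)$, and apply Harris's inequality [17] to the decreasing events that a given intersecting pair is not selected. Each such event has probability at least $e^{-w_\Gamma w_{\Gamma'}}$, so

$$\ln Z_\tau\ge\sum_\Gamma w_\Gamma-\frac12\sum_{\Gamma\cap\Gamma'\ne\emptyset}w_\Gamma w_{\Gamma'} .\tag{13}$$

The second sum is over ordered pairs and includes $\Gamma=\Gamma'$. Also $\ln Z_\tau\le\sum_\Gamma w_\Gamma$, because every state splits into distinct strings whose product weight is at least its own.

Both $\delta\tau$ and $z\tau/a$ tend to zero. Sorting the strings by whether zero, one or two of their ends are inside the slab gives

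$$L^{-2}\sum_\Gamma w_\Gamma=\rho E^2+\tau\,(\delta\rho E^2+2\zeta aE)+o(\tau P).$$

The strings through any site have total weight $O(\rho)$, so those meeting a given string have weight $O(\rho\tau)=o(1)$. Pairs in which some string has an interior end therefore contribute $o(\tau P)L^2$ to Eq. (13).

The remaining pairs contribute $-\frac12[1+o(1)]\rho^2E^4VL^2$. Here $V$ is the probability that two walkers meet in the slab, summed over their initial separation. We bound it by the usual first-entrance argument [18]. Summed over separations, the mean number of meetings in $\tau+\tau/\Lambda$ layers is $\tau[1+o(1)]$. By Eq. (8), a first meeting is followed on average by $[1+o(1)]/2g$ meetings within $\tau/\Lambda$ layers. Thus $V\le[2+o(1)]g\tau$, and

$$\Psi\ge\rho\,[E^2-2p_+s_+-2p_-s_-]+\tau\,[\delta\rho E^2+2\zeta aE-g\rho^2E^4]-o(\tau P).\tag{14}$$

The first bracket is at least $E^2-2\ln E\ge1$, and equals one only at $s=0$. On the other hand $\Psi(0)\le\rho+O(\tau P)$, and $\tau P=o(\rho)$. For any fixed $\epsilon>0$ and small $T$, $\Psi$ therefore exceeds $\Psi(0)$ on the circle $|s|=\epsilon$. By convexity its global minimum lies inside this circle, where Eq. (14) gives $\Psi\ge\rho+\tau P[1-O(\epsilon)-o(1)]$. Equations (10) and (12) now yield $f\ge P[1-o(1)]$.

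We turn to the upper bound. To accommodate bound monopoles later, we allow an arbitrary set $S$ of exceptional sites. Let $Z_S$ be the sum of the weights (7) over states with $|q_x|\le1$ outside $S$, with the factors $z^{q_x^2}$ omitted on $S$. We claim that, uniformly in $S$,

$$Z_S\le C^{|S|}\exp\{[1+o(1)]NP+O(L^2)\},\tag{15}$$

and that this remains true if $z$ in Eq. (7) is multiplied by $1+o(1)$.

By inversion it is enough to bound the part of the sum with $\sum_{x\in S}q_x\ge0$. Insert the factor $\prod_xa^{q_x}=1$. The sites of $S$ then contribute at most $C^{|S|}$. Elsewhere a string starts with weight $za\omega_x$ and ends with weight $z/a\omega_x$.

Now use slabs of even thickness $\tau\simeq K/\rho$, with $K$ a large constant. Fix the reversed bonds entering a slab from below, and sum over all its other bonds, including those leaving at the top. We bound this sum uniformly in the entering bonds. Multiplying the bounds for successive slabs then bounds $Z_S$, up to a factor $2^{2L^2}$ for the first cut.

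Split each state into strings by cutting at every site of $S$ and pairing bonds by a fixed rule elsewhere. Since $\delta\tau$ and $z\tau/a$ are $O(1/\Lambda)$, all continuations of any one string have total weight at most $1+o(1)$. For strings that start inside the slab we drop all mutual constraints. They contribute at most $\exp\{[1+o(1)]\zeta a\tau L^2\}$, times a factor $C$ for each site of $S$ in the slab.

Next consider an entering string $i$. Its continuations that cross the slab are bounded by $e^{\delta\tau}$ times the law of a free walker. Those that end inside have total weight at most

$$\epsilon_i=[1+o(1)]\zeta\tau/a+2k_i ,$$

where $k_i$ is the mean number of visits of that walker to $S$. At most two walkers start at each site, and the walk is doubly stochastic. Hence $\sum_ik_i$ is at most twice the number of sites of $S$ in the slab.

We divide the entering strings into groups of bounded size $n$. Of the constraints we keep only one: if all strings of a group cross the slab, no two may share a bond during steps $\eta\tau$ to $\tau$. Here $\eta>0$ is small and fixed. Call such a sharing a collision, and let $h$ be the probability that $n$ independent walkers have one. We show next that $h=O(g)$. Using Eq. (6) and $e^X-Y\le\exp[X-Y(1-X)]$ for $Y\ge0$, the group contributes at most

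$$\prod_i(e^{\delta\tau}+\epsilon_i)-e^{n\delta\tau}h\le\exp\Big[2gKn-h+o(g)+C\sum_ik_i\Big].\tag{16}$$

Write the starting points as $\sqrt\tau\,\xi_i$. Let $\phi_s$ be the centered Gaussian density with covariance $s\,\mathrm{diag}(\sigma_0^2,\sigma_1^2)$, and put $U(\xi)=\int_\eta^1\phi_s(\xi)\,ds$. This function is positive, bounded and positive definite, and its integral is $1-\eta$.

A common site is followed by a shared bond with probability $1-2\sigma_j^2$, whose mean over the two parities we call $\kappa$. By the local central limit theorem, walkers $i$ and $j$ share on average $\kappa U(\xi_i-\xi_j)+o(1)$ bonds in the window. After a first shared bond they share on average $[1+o(1)]\kappa/2g$ more, within either $\tau$ steps or $\epsilon\tau$ steps, by Eq. (8). The first count bounds their collision probability from below. The second, with the window extended by $\epsilon\tau$, bounds it from above. The probability is therefore $2g[U(\xi_i-\xi_j)+o(1)]$.

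Two disjoint pairs both collide with probability $O(g^2)$. The probability that walker 1 collides with both 2 and 3 is $o(g)$. To see this, stop at the earlier collision, say that with 2. Walker 3 is independent of the other two, so it is then within $\epsilon\sqrt\tau$ of walker 1 with probability $O(\epsilon^2)$. If it is farther away, it meets walker 1 in the next $\epsilon^3\tau$ steps with probability $O(\epsilon)$, by Kolmogorov's inequality. It collides later with probability $O_\epsilon(g)$, by the estimate just given. Since $\epsilon$ is arbitrary, inclusion–exclusion yields

$$h=g\sum_{i\ne j}U(\xi_i-\xi_j)+o(g).\tag{17}$$

Apart from the $k_i$, the exponent in Eq. (16) is thus $g[\Omega+o(1)]$, where $\Omega=2Kn-\sum_{i\ne j}U(\xi_i-\xi_j)$.

Tile the bottom layer with squares of side $A$ in the variable $\xi$. In each square form as many groups of size $n_0$ as possible, and one smaller group from the remainder. Since $U$ has a positive minimum over separations within a square, the full groups have $\Omega\le-1$ once $n_0$ is large.

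For the remaining group, enlarge the square by a margin $d$. Apply positive definiteness to unit charges at the $\xi_i$ together with a uniform density $-K'$ on the enlarged square. With $I_d=\int_{|\xi|<d}U$, this gives

$$0\le\sum_{i\ne j}U(\xi_i-\xi_j)+nU(0)-2K'I_d\,n+K'^2(A+2d)^2 .$$

The choice $K'=[K+U(0)/2]/I_d$ leaves $\Omega\le K'^2(A+2d)^2$. Take $\eta$ small and then $d$, $K$, $A$ and $n_0$ large, in that order. Then $\Omega\le(1+\epsilon)K^2A^2$ for any prescribed $\epsilon>0$.

There are $[1+o(1)]L^2/A^2\tau$ squares, so the entering strings contribute at most $\exp\{[1+\epsilon+o(1)]g\rho^2\tau L^2\}$, apart from the $k_i$. Because $P=\zeta a+g\rho^2$, this proves Eq. (15). A factor $1+o(1)$ in $z$ alters only the error terms.

The Coulomb interaction is restored by a version of Onsager's smearing argument [19]. Put $R=\Lambda^2$. Link charged sites whose distance is at most $R$, and let $Q=\sum q_x^2$ for each resulting cluster. Spread every charge over a sphere centered on its site, of radius $R/2$ if $Q\le3$ and of radius $1/2$ if $Q\ge4$. The smeared distribution has nonnegative Coulomb energy.

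Spheres that do not overlap interact as point charges, apart from a periodic correction proportional to $q_xq_y$ times the sum of their squared radii. That correction sums to zero by neutrality. The $O(N)$ self and overlap terms differ from their free-space values by $O(1/L)$ each. A sphere of radius $r$ has self-energy $uq^2/2r$. Overlaps occur only within clusters of two or three unit charges, and there the point interaction falls below the smeared one by at most $u$ for each opposite pair and not at all for a like pair. There are at most $Q-1$ opposite pairs. Up to $o(N)$, the first two terms of Eq. (1) are therefore at least $\sum_{\rm clusters}H_Q$, where

$$H_Q=\begin{cases}Q\Delta-(Q-1)u-Qu/R,&Q\le3,\\ Q(\Delta-u),&Q\ge4.\end{cases}\tag{18}$$

An isolated unit charge has weight at most $ze^{u/RT}=z[1+o(1)]$. Set $\epsilon'=\frac13(\frac23-u/\Delta)>0$. At low temperature Eq. (18) gives $e^{-H_Q/T}\le z^{4/3+\epsilon'Q}$ for every $Q\ge2$.

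Let $S$ be the union of the clusters with $Q\ge2$. A cluster of $k$ sites has $Q\ge k$, and at most $(CR^3)^k$ linked sets of $k$ sites contain a given site. Summing Eq. (15) over $S$ gives

$$f\le[1+o(1)]P+z^{4/3}\sum_{k\ge1}(CR^3z^{\epsilon'})^k+o_L(1).$$

The middle term is $o(P)$. This completes the proof of the first relation in Eq. (5).

The other two relations follow from convexity. The estimates are uniform when $\mathbf b$ is displaced by $O(g\rho)$, or $\Delta$ by $O(T)$ at fixed $u$. Under these displacements $f/2g\rho_0^2$ approaches a differentiable function of the scaled displacement, determined by $\partial P/\partial\delta=\rho$ and $\partial P/\partial\ln\zeta=2\zeta\sqrt\rho$. Since $f$ is convex in $\mathbf b$ and in $\ln z$, its scaled derivatives converge as well. Finally, $\mathbf M=(\mu/\sqrt3)[(0,0,1)+\nabla_{\mathbf b}f]$ and $n_m=\partial f/\partial\ln z$.

The constant $2/3$ cannot be increased. Consider a trial state in which the spins of one pyrochlore sublattice are reversed independently with probability $\nu$. No two of them share a tetrahedron. Per spin of that sublattice, the entropy is at least $\nu\ln(1/\nu)$ and the energy is $\nu[2\Delta-u+O(T)]+O(u\nu^2)$. Take $\nu$ to be a small multiple of $z^{2-u/\Delta}$. For $2\Delta/3<u<\Delta$ the Gibbs variational principle then gives $f\ge z^{2-u/\Delta}/C\gg P$, a bound that persists for larger $u$ in the form $f\gg P$ because it can be applied with any smaller admissible $\nu$. Bound monopole pairs then dominate the free energy.

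For $B\parallel[001]$ we have $\sigma_j=\frac12$, $\zeta=z$ and $g=3\pi T/8\Delta$. The knee is at $B_K=\sqrt3\,T\ln2/2\mu$, where

$$1-\frac M{M_{\rm sat}}=[1+o(1)]\Big(\frac{4\Delta}{3\pi T}\Big)^{2/3}e^{-2\Delta/3T}.\tag{19}$$

The mean-field functions of Refs. [10,11] are Eqs. (4) and (5) with $g$ replaced by $3/16$. They thus have the correct shape, but miss Eq. (19) by the diverging factor $(\Delta/2\pi T)^{2/3}$. For a field close to $[111]$, the upward state has a moment close to $\mu/3$ along the field. For any fixed generic misalignment, however small, Eq. (5) therefore describes the onset of the plateau seen in Ref. [3] as $T\to0$.

The result has definite limits. It does not cover exact alignment with $[111]$ or $[110]$, or the second step of the $[111]$ isotherm. It is asymptotic, and we expect logarithmically slow convergence, so it is not a fitting formula for data at 1.8 K. The dumbbell model omits a residual $r^{-5}$ part of the dipolar interaction, and simulations with the full interaction show a shifted knee [20]. Dy₂Ti₂O₇, with $u/\Delta\simeq0.7$, lies just beyond the threshold, and we have not decided whether the formula for $\mathbf M$ survives there.

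We have derived the free energy, the vector magnetization and the monopole density of spin ice at the onset of its ice-rule plateau, for all generic field directions. We have also shown that monopole charges in the nearest-neighbor model are negatively correlated at every temperature and field. As a consequence, adding the Coulomb interaction at fixed $\Delta$ never raises the bulk free energy.

In conclusion, at the couplings of Ho₂Ti₂O₇ the knee of the low-temperature isotherm obeys Eqs. (4) and (5). To leading order, the Coulomb interaction between monopoles leaves the knee unchanged once the monopole energy $\Delta$ is given.

---

[1] M. J. Harris *et al.*, Phys. Rev. Lett. **79**, 2554 (1997).

[2] C. Castelnovo, R. Moessner, and S. L. Sondhi, Nature **451**, 42 (2008).

[3] A. L. Cornelius and J. S. Gardner, Phys. Rev. B **64**, 060406(R) (2001).

[4] M. J. Harris, S. T. Bramwell, P. C. W. Holdsworth, and J. D. M. Champion, Phys. Rev. Lett. **81**, 4496 (1998).

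[5] O. A. Petrenko, M. R. Lees, and G. Balakrishnan, arXiv:cond-mat/0211282.

[6] C. Krey *et al.*, Phys. Rev. Lett. **108**, 257204 (2012).

[7] L. D. C. Jaubert, J. T. Chalker, P. C. W. Holdsworth, and R. Moessner, Phys. Rev. Lett. **100**, 067207 (2008).

[8] S. Powell and J. T. Chalker, Phys. Rev. B **78**, 024422 (2008). For the monopole-free ice model on the cubic lattice, see B. Canals, arXiv:2602.24051.

[9] M. Potts and O. Benton, arXiv:2204.01575.

[10] S. Powell, Phys. Rev. B **87**, 064414 (2013), arXiv:1211.3749.

[11] S. Pal and S. Powell, arXiv:2603.19408.

[12] S. T. Bramwell *et al.*, Phys. Rev. Lett. **87**, 047205 (2001).

[13] M. Schick, Phys. Rev. A **3**, 1067 (1971); E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[14] D. G. Wagner, arXiv:0803.1659; J. L. Lebowitz, D. Ruelle, and E. R. Speer, arXiv:1204.0558; F. Bencs, P. Csikvári, and G. Regts, arXiv:2012.00806.

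[15] D. G. Wagner, Bull. Am. Math. Soc. **48**, 53 (2011). For the link between stability and negative correlation, see J. Borcea, P. Brändén, and T. M. Liggett, J. Am. Math. Soc. **22**, 521 (2009).

[16] N. Anari and S. Oveis Gharan, arXiv:1702.02937; D. Straszak and N. K. Vishnoi, arXiv:1708.02581.

[17] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[18] A. Dvoretzky and P. Erdős, in *Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability* (1951), p. 353.

[19] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[20] M. L. Baez and R. A. Borzi, arXiv:1611.06424.
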